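\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}[Proposition]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Tr}{T}
\newcommand\kk{\Bbbk}
\newcommand\id{\mathsf{id}}
\newcommand\gen[1]{\langle#1\rangle}
\newcommand\newterm[1]{\textbf{\itshape#1}}
\let\epsilon\varepsilon

\title{The Nakayama automorphism, twisted traces\\and Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

In his work on Frobenius algebras~\cite{Nakayama}, Tadasi Nakayama attached to
each of them an automorphism that measures its lack of symmetry. Recall that a
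\newterm{Frobenius algebra} is a finite-dimensional algebra~$A$ over a
field~$\kk$ together with a non-degenerate bilinear form satisfying
$\gen{ab,c}=\gen{a,bc}$. Its \newterm{Nakayama automorphism} is the algebra
automorphism~$\sigma$ determined by
\[
  \gen{a,b}=\gen{b,\sigma(a)}\qquad\text{for all $a$, $b\in A$.}
\]
Masaru Osima showed in~\cite{Osima} that $\sigma$ fixes every central element.
The center is the degree zero part of Hochschild cohomology, and the main
theorem of Mariano Suárez-Álvarez's paper~\cite{SA} extends Osima's result to
all degrees.

\begin{Theorem}
For every Frobenius algebra~$A$ over a field, the map induced on~$\HH^*(A)$ by
the Nakayama automorphism is the identity.
\end{Theorem}

The purpose of this note is to give a simpler proof. The earlier proofs that
we know of are of two kinds.
\begin{itemize}

\item\textbf{\itshape Calculations with cochains.}
The proof in~\cite{SA} rotates the arguments of a cocycle and then spends
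several pages regrouping the resulting terms. A shorter calculation had been
made in 2014 by Yury Volkov \cite[Lemma~1 and Corollary~2]{Volkov}, under a
standing hypothesis, not used in it, that $\kk$ is algebraically closed. He
writes down a homotopy as a signed sum of rotations, commutes each rotation
past each summand of the Hochschild differential, and telescopes what is left.
His identity is dual to the homotopy formula for Connes' operator on twisted
Hochschild chains, for which we refer to Jake Goodman and Ulrich Krähmer
\cite[\S4.3]{GK}; see also the paper~\cite{LZZ} of Thierry Lambre, Guodong Zhou
and Alexander Zimmermann.

\item\textbf{\itshape Duality in derived categories.}
Marco Armenta \cite[Theorem~C]{Armenta} proves that the left and right actions
of~$\HH^*(A)$ on the dual of~$A$ agree in the derived category of bimodules,
and deduces the theorem by conjugating with that dual. Before that, Alexander
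Perry \cite[Proposition~1.2]{Perry} had obtained the analogous statement for
Serre functors of proper linear $\infty$-categories.

\end{itemize}

Our model is the case of degree zero. If $z$ is central, then for all $a\in A$
we have
\[
  \gen{a,\sigma(z)}=\gen{z,a}=\gen{za,1}=\gen{az,1}=\gen{a,z},
\]
and so $\sigma(z)=z$. This uses two facts: that $z$ can be applied on either
side, and that the two arguments of the form can be exchanged at the cost of
one~$\sigma$. Both persist when we replace~$A$ by a projective
resolution~$P$. The first becomes the fact that the two obvious maps
$P\otimes_AP\to P$ are homotopic, and the second becomes the exchange of the
two tensor factors. Applying the second to the first gives the theorem.

The argument treats all degrees at once and works on any resolution. It does
not use the formula for the Hochschild differential, no homotopy has to be
guessed or verified, and the only sign in it is the Koszul sign. Derived
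categories are not needed either: all we quote is the comparison theorem for
projective resolutions.

The ingredients are not new. The description of cochains as twisted traces is
the usual duality with twisted Hochschild homology, which appears
in~\cite{LZZ} and~\cite{SA}. The comparison of the two maps $P\otimes_AP\to P$
is familiar from the Eckmann--Hilton argument for the cup
product~\cite{SA:EH} and from the work of Cris Negron and Sarah Witherspoon on
the Gerstenhaber bracket~\cite{NW}. The exchange of factors is the cyclic
invariance of Hochschild homology, axiomatized by Kate Ponto and Michael
Shulman in~\cite{PS} and used in twisted form by Anna Beliakova, Krzysztof
Putyra and Stephan Wehrli in \cite[\S3.8.4]{BPW}. The idea of playing a left
action against a right one is also at the center of Armenta's proof. What we
contribute is the direct way of combining these.

\bigskip

\noindent\textbf{Notations.}
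The field~$\kk$ is arbitrary, and bimodules over~$A$ are modules over
$A^e=A\otimes A^{\mathrm{op}}$. We denote composition by juxtaposition. Chain
complexes are non-negatively graded and have differential~$\partial$, and the
coboundary of a cochain~$f$ is~$f\partial$. We regard the augmentation of a
resolution as a chain map that vanishes in positive degrees. The
\newterm{comparison theorem} \cite[Theorem~2.2.6]{Weibel} states that a map of
modules $M\to N$ lifts to a chain map from any projective resolution of~$M$ to
any resolution of~$N$, and that the lift is unique up to homotopy. In
particular, a lift of~$\id_M$ between two projective resolutions of~$M$ is a
homotopy equivalence.

\section{Twisted traces and Hochschild cohomology}

We fix a Frobenius algebra~$A$ with Nakayama automorphism~$\sigma$. In
Subsections~\ref{subsect:traces} and~\ref{subsect:action} we restate the
theorem in terms of linear forms, and in Subsection~\ref{subsect:proof} we
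prove it. Subsection~\ref{subsect:complements}, which is not needed for the
proof, relates the argument to earlier work.

\subsection{Traces}\label{subsect:traces}

Let us put $\lambda(a)=\gen{a,1}$, so that $\gen{a,b}=\lambda(ab)$ and
\begin{equation}\label{eq:lambda}
  \lambda(ab)=\lambda(b\sigma(a))\qquad\text{for all $a$, $b\in A$.}
\end{equation}
Taking $b=1$ we see that $\lambda\sigma=\lambda$. By a \newterm{trace} on a
bimodule~$M$ we mean a linear map $\phi:M\to\kk$ such that
\[
  \phi(am)=\phi(m\sigma(a))\qquad\text{for all $a\in A$ and $m\in M$.}
\]
The traces on~$M$ form a vector space~$\Tr(M)$, and $\Tr$ is an additive
contravariant functor.

\begin{Lemma}\label{lemma:traces}
The map $f\mapsto\lambda f$ is a natural isomorphism
$\Hom_{A^e}(M,A)\to\Tr(M)$.
\end{Lemma}

\begin{proof}
If $f$ is a bimodule map, then $\lambda f$ is a trace by~\eqref{eq:lambda},
and $\gen{f(m),b}=\lambda f(mb)$, so $\lambda f$ determines~$f$. Conversely,
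given a trace~$\phi$, we can define a linear map $f:M\to A$ by
$\gen{f(m),b}=\phi(mb)$. Then $\lambda f=\phi$, and $f$ is a bimodule map
because
\[
  \gen{f(amc),b}=\phi(amcb)=\phi(mcb\sigma(a))
     =\lambda(f(m)cb\sigma(a))=\gen{af(m)c,b}.\qedhere
\]
\end{proof}

\subsection{The action on cochains}\label{subsect:action}

Let $\epsilon:P\to A$ be a projective bimodule resolution, and let $s:P\to P$
be a chain map that lifts~$\sigma$, in the sense that
\[
  s(axb)=\sigma(a)s(x)\sigma(b),\qquad\epsilon s=\sigma\epsilon.
\]
Such a map exists by the comparison theorem; on the bar resolution we can
simply apply~$\sigma$ to every tensor factor. By definition, $\HH^*(A)$ is the
cohomology of $\Hom_{A^e}(P,A)$, and the action of~$\sigma^{-1}$ on it is
induced by $f\mapsto\sigma^{-1}fs$.

Lemma~\ref{lemma:traces} identifies $\Hom_{A^e}(P,A)$ with the
complex~$\Tr(P)$. Since $\lambda\sigma^{-1}fs=\lambda fs$, it turns that action
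into $\phi\mapsto\phi s$. The theorem is therefore equivalent to the following
statement.

\begin{Proposition}\label{prop:main}
Every cocycle~$\phi$ in~$\Tr(P)$ is cohomologous to~$\phi s$.
\end{Proposition}

\subsection{The exchange of factors}\label{subsect:proof}

Let $Q=P\otimes_AP$. Below, $x$ and~$y$ stand for elements of~$P_i$ and~$P_j$,
so that $\partial(x\otimes y)=\partial x\otimes y+(-1)^ix\otimes\partial y$.
There are two maps of complexes of bimodules $l$, $r:Q\to P$, given by
\[
  l(x\otimes y)=\epsilon(x)y,\qquad r(x\otimes y)=x\epsilon(y).
\]

\begin{Lemma}\label{lemma:lr}
The maps~$l$ and~$r$ are homotopy equivalences, and they are homotopic.
\end{Lemma}

\begin{proof}
The components of~$Q$ are projective bimodules, since
$(A\otimes A)\otimes_A(A\otimes A)\cong A\otimes A\otimes A$ is free. As
complexes of right modules, $P$ and~$A$ are both projective resolutions
of~$A$, so $\epsilon$ is a homotopy equivalence between them and
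$l=\epsilon\otimes_A\id_P$ is a quasi-isomorphism. Thus
$\epsilon l=\epsilon r:Q\to A$ is a projective bimodule resolution. Both~$l$
and~$r$ lift~$\id_A$, and the comparison theorem applies.
\end{proof}

\begin{Lemma}\label{lemma:flip}
There is a map of complexes $\rho:\Tr(Q)\to\Tr(Q)$ given by
\[
  \rho(\psi)(x\otimes y)=(-1)^{ij}\psi(y\otimes s(x)),
\]
and for all~$\phi$ in~$\Tr(P)$ we have $\rho(\phi r)=\phi l$ and
$\rho(\phi l)=\phi sr$.
\end{Lemma}

\begin{proof}
The form~$\rho(\psi)$ is well defined on~$Q$, and is a trace, because
\begin{align*}
  \psi(y\otimes s(xa))&=\psi(y\otimes s(x)\sigma(a))=\psi(ay\otimes s(x)),\\
  \psi(y\otimes s(ax))&=\psi(y\otimes\sigma(a)s(x))=\psi(y\sigma(a)\otimes s(x)).
\end{align*}
The map~$\rho$ commutes with the differentials, since $\rho(\psi)\partial$ and
$\rho(\psi\partial)$ both send $x\otimes y$ to
$(-1)^{ij}\psi\bigl(\partial y\otimes s(x)+(-1)^jy\otimes s(\partial x)\bigr)$.
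Finally,
\begin{align*}
  \rho(\phi r)(x\otimes y)&=\phi\bigl(y\,\sigma(\epsilon(x))\bigr)
      =\phi\bigl(\epsilon(x)\,y\bigr)=\phi l(x\otimes y),\\
  \rho(\phi l)(x\otimes y)&=\phi\bigl(\epsilon(y)\,s(x)\bigr)
      =\phi\bigl(s(x)\,\sigma(\epsilon(y))\bigr)=\phi sr(x\otimes y).
\end{align*}
No signs appear here because $\epsilon$ vanishes in positive degrees.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let us write $\sim$ for the relation of being cohomologous.
Lemma~\ref{lemma:lr} gives $\phi l\sim\phi r$, and then
Lemma~\ref{lemma:flip} gives
\[
  \phi sr=\rho(\phi l)\sim\rho(\phi r)=\phi l\sim\phi r.
\]
As $r$ is a homotopy equivalence, it follows that $\phi s\sim\phi$.
\end{proof}

This completes the proof of the theorem.

\subsection{Homology and explicit coboundaries}\label{subsect:complements}

The proof of Proposition~\ref{prop:main} makes no use of the bilinear form, so
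it is valid for any automorphism~$\sigma$ of any algebra~$A$. Let $A_\sigma$ be
the bimodule~$A$ with its right action twisted by~$\sigma$. The map
$a\otimes x\mapsto xa$ identifies $A_\sigma\otimes_{A^e}P$ with the quotient
of~$P$ by the span of the elements $ax-x\sigma(a)$. The dual of this quotient
is~$\Tr(P)$, and $\sigma\otimes s$ corresponds to~$s$. We thus also recover the
known fact that $\sigma$ acts as the identity on the twisted Hochschild
homology $\Ho_*(A,A_\sigma)$.

\bigskip

The calculations in~\cite{SA} and~\cite{Volkov} have the merit of producing an
explicit cochain that bounds $\sigma^{-1}fs-f$. Our argument does this too,
and what comes out of it is Volkov's formula.

\begin{Proposition}[Volkov]
Let $n\geq1$, let $f:A^{\otimes n}\to A$ be a Hochschild cocycle, and let
$g:A^{\otimes(n-1)}\to A$ be defined by
\[
  \gen{g(a_1,\dots,a_{n-1}),a_n}
   =\sum_{k=1}^{n}(-1)^{k(n-1)}
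     \lambda f(a_k,\dots,a_n,\sigma(a_1),\dots,\sigma(a_{k-1})).
\]
Then $\sigma^{-1}f\sigma^{\otimes n}-f$ is the coboundary of~$g$.
\end{Proposition}

\begin{proof}
We take for~$P$ the bar resolution, with $s$ acting factor by factor, and
write $[a_1|\cdots|a_m]$ for $1\otimes a_1\otimes\cdots\otimes a_m\otimes1$.
The standard diagonal
\[
  \Delta[a_1|\cdots|a_m]=\sum_{i=0}^m[a_1|\cdots|a_i]\otimes[a_{i+1}|\cdots|a_m]
\]
is a chain map $P\to Q$ with $l\Delta=r\Delta=\id_P$. Let $x*y\in P_{i+j+1}$
be the tensor obtained by concatenating~$x$ and~$y$ and multiplying the last
factor of~$x$ by the first one of~$y$. Separating the first $i+1$ terms of the
bar differential from the others, we get
\[
  \partial(x*y)=\partial x*y+\epsilon(x)y
       -(-1)^i\bigl(x*\partial y+x\epsilon(y)\bigr).
\]
It follows that $h(x\otimes y)=(-1)^ix*y$ satisfies $\partial h+h\partial=l-r$,
so the cocycle $\phi=\lambda f$ has $\phi l-\phi r=\phi h\partial$.
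Applying~$\rho$ and then composing with~$\Delta$ gives
$\phi s-\phi=\rho(\phi h)\Delta\partial$.

It remains to see that $\rho(\phi h)\Delta=\lambda g$. Both sides are traces,
so it suffices to compare them on the elements $[a_1|\cdots|a_{n-1}]a_n$. On
such an element the term of~$\Delta$ with $i=k-1$ contributes
\[
  (-1)^{k(n-k)}\lambda f(a_k,\dots,a_n,\sigma(a_1),\dots,\sigma(a_{k-1})),
\]
and $k(n-k)$ has the same parity as $k(n-1)$.
\end{proof}

\end{document}
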